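\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\HLog}{\mathbf{HLog}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}

\title[Abelian relations of webs by conics]{The abelian relations of the webs by conics\\ on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By results of Pirio and of Castravet and Pirio, the conic fibrations of a del Pezzo surface of degree $d\le 6$ satisfy an identity whose terms are antisymmetric hyperlogarithms of weight $7-d$. We study all the additive functional equations satisfied by these fibrations. On a general surface they are all hyperlogarithmic, and for $d=3,2,1$ they form spaces of dimension $280$, $3844$ and $200259$. For $d\ge2$ we find the dimension on every surface: each triple of concurrent lines adds one. We also prove that the series stops at $E_8$: pencils of rational curves carry no antisymmetric identity of weight $7$ or more.
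\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field is $\C$. Throughout, $X$ is a smooth del Pezzo surface of degree $d=9-r$ with $3\le r\le 8$, and $m=r-1$.

\subsection{From Abel's relation to the del Pezzo identities}
The surface $X$ has finitely many conic fibrations $U_c:X\to\PP^1$, indexed by the classes $c$ of their fibers. Their number $\kappa_r$ is $3,5,10,27,126,2160$ for $r=3,\dots,8$. Each has $m$ singular fibers. The logarithmic forms on $\PP^1$ with poles at the $m$ singular values span a space of dimension $r-2$, whose top exterior power defines by iterated integration a function $AI_c^{r-2}$. Pirio \cite{P1} for $r\le7$, and then Castravet and Pirio \cite{CP} for $r\le 8$, proved that for suitable signs $\epsilon_c$
\[
\sum_c\epsilon_c\,AI_c^{r-2}(U_c)=0. \tag*{$\HLog(X)$}
\]
For $r=3$ and $r=4$ these are the equation of the logarithm and Abel's five-term relation.

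This theorem provides one solution of the equation
\begin{equation}\label{AR}
\sum_cF_c(U_c)=0,
\end{equation}
where the unknowns $F_c$ are holomorphic germs at $U_c(o)$, taken modulo constants, and $o\in X$ lies on no line. The solutions are the \emph{abelian relations} of the web by conics $\mathcal W_X$, and the dimension of the space they form is its \emph{rank}. We address two questions. What are the other solutions? Can the series of identities be continued beyond weight $6$ on other rational surfaces?

\subsection{The general solution, and the end of the series}
For $p\in X$, let $\Gamma_p$ be the graph whose vertices are the lines through $p$, two lines being joined when their intersection number is $1$.

\begin{thm}\label{T1}
{\rm 1.} The web $\mathcal W_X$ has no hyperlogarithmic relation of weight $w>r-2$, and those of weight $r-2$ are the multiples of $\HLog(X)$. The dimension in each weight, and the total dimension $\rho_r$, are as follows.
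\[
\begin{array}{|c|c||r|r|r|r|r|r||r|}\hline
d&r&w=1&2&3&4&5&6&\rho_r\\\hline\hline
6&3&1&&&&&&1\\
5&4&5&1&&&&&6\\
4&5&20&15&1&&&&36\\
3&6&88&141&50&1&&&280\\
2&7&582&1603&1475&183&1&&3844\\
1&8&12729&52960&99874&33878&817&1&200259\\\hline
\end{array}
\]

{\rm 2.} The components of every abelian relation are combinations of hyperlogarithms whose coefficients are rational functions. All abelian relations are hyperlogarithmic if and only if no graph $\Gamma_p$ contains a cycle. This holds for general $X$, and the rank is then $\rho_r$.

{\rm 3.} For every $X$ of degree $d\ge2$, the rank of $\mathcal W_X$ is $\rho_r+e(X)$, where $e(X)$ is the number of triples of concurrent lines. The additional relations can be chosen with rational components.
\end{thm}

\begin{thm}\label{T2}
{\rm 1.} Let $U_1,\dots,U_k$ be rational functions on $\PP^2$ defining distinct pencils, each with irreducible rational general member. Let $F_1,\dots,F_k$ be antisymmetric hyperlogarithms of weight $w\ge7$, with arbitrary ramification points. If $\sum_iF_i(U_i)=0$, then all the $F_i$ are zero.

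{\rm 2.} Let $S$ be a smooth projective rational surface containing no smooth rational curve of self-intersection $\le-2$. Every antisymmetric identity of weight $w\ge1$ between finitely many conic fibrations of $S$ is a linear combination of pull-backs of identities $\HLog(X')$, under birational morphisms $S\to X'$ onto del Pezzo surfaces of degree $7-w$.
\end{thm}

We add some comments.
\begin{itemize}
\item Together with \cite{CP}, Theorem \ref{T2} shows that pencils of rational curves carry a non-zero antisymmetric identity of weight $w\ge 1$ exactly when $w\le6$. Its second part applies to del Pezzo surfaces and, by \cite{dF}, to the blow-up of $\PP^2$ at any number of very general points.
\item Many of the relations in Theorem \ref{T1} are not antisymmetric. Proposition \ref{mult} counts them for each type of symmetry.
\item If $d=1$ and some $\Gamma_p$ has a cycle, we reduce the additional relations to a problem attached to each such point $p$, but we have no closed formula for their number.
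\end{itemize}

\subsection{Context and motivations}
The ranks for $d\ge4$ are known. For $d=5$ the web is Bol's \cite{Bol}. For $d=4$ the dimensions $(20,15,1)$ were found by Pereira \cite{Pe}, and the relations are described in detail by Pirio \cite{P2}, who also shows in these two degrees that $\HLog(X)$ generates the antisymmetric relations by residues. For $d=3$, a curvature computation reported in \cite{P3} shows that the rank is not maximal. We know of no earlier determination of the rank for $d\le 3$. In weight $2$, Theorem \ref{T2}.2 should be compared with de Jeu's theorem \cite{dJ} that the five-term relation generates the equations of the dilogarithm with rational arguments.

Several of our tools come from earlier work. The use of symbols for webs follows \cite{Pe,P1}. Abel's elimination method was adapted to webs in \cite{P0}. Fazoli and Pereira \cite{FP} use the differential modules generated by the components to prove that abelian relations of webs on projective manifolds are Liouvillian; Proposition \ref{unip} uses the same modules in our special situation. The proof of Theorem \ref{T2} is modeled on Noether's reduction of the degree of a Cremona transformation. The Appendix uses a vector-valued form of Higman's calculus for rank three groups \cite{Hi}, and one argument in the style of the rigidity theory of polytopes \cite{Wh}.

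\subsection{Structure of the paper}
Section \ref{S2} collects standard material. Section \ref{S3} contains the proofs, except for the computation of certain multiplicities. That computation is done in the Appendix and needs no computer. Sections \ref{S4} and \ref{S5} contain examples and questions.

\section{\bf Preliminary material: hyperlogarithms and rational surfaces}\label{S2}

\subsection{Hyperlogarithms and their symbols}
A hyperlogarithm of weight $w$ is the iterated integral, from a base point, of a tensor of order $w$ in logarithmic $1$-forms on $\PP^1$. This tensor is its \emph{symbol}, and the hyperlogarithm is \emph{antisymmetric} when the symbol is. Hyperlogarithms with linearly independent symbols are linearly independent over $\C(z)$, and the $\C(z)$-span of all hyperlogarithms is stable under taking primitives \cite{Br}.

Let $S$ be a smooth projective rational surface. A \emph{conic class} $c$ is the class of the fibers of a morphism $U_c:S\to\PP^1$ with smooth rational general fiber. A curve is \emph{vertical} for $c$ if it lies in a fiber. Taking residues identifies the pull-backs of logarithmic forms with the combinations $\sum x_aC_a$ of fibers such that $\sum x_a=0$. A symbol thus becomes an element of $\Div(S)^{\otimes w}$, with complex coefficients. It can also be seen as a function on words of $w$ fibers whose sum over any one slot is zero. The base points are the $U_c(o)$, and $o$ may be moved slightly when needed.

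\begin{lem}\label{symb}
Let $F_c$ be finitely many $\C(z)$-combinations of hyperlogarithms, and let $R_c^w\in\C(U_c)\otimes\Div(S)^{\otimes w}$ represent the part of weight $w$ of $F_c(U_c)$. Then $\sum F_c(U_c)=0$ if and only if $\sum_cR^w_c=0$ for all $w$. In that case only singular fibers occur in $R_c^w$, either as letters or as poles of the coefficients.
\end{lem}
\begin{proof}
For the first assertion, restrict to a general line through $o$ in a plane model and use linear independence on this line. The second holds because a smooth fiber of $U_c$ is vertical for no other class.
\end{proof}

\subsection{Lines and conics}\label{facts}
Let $S$ be as in Theorem \ref{T2}.2, of Picard number $s+1\ge3$, and call its $(-1)$-curves \emph{lines}. We refer to \cite[Chap.~8]{Do} and \cite{Ha} for the following.
\begin{enumerate}
\item[\bf(a).] Each conic fibration has $s-1$ singular fibers, each a sum of two lines meeting once. Contracting a set $\sigma$ of disjoint lines gives a surface $S_\sigma$ of the same kind, whose conic classes are those of $S$ orthogonal to $\sigma$.
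\item[\bf(b).] Call $c$ and $c'$ \emph{adjacent} if $c\cdot c'=1$. Then $(U_c,U_{c'}):S\to\PP^1\times\PP^1$ contracts one line $l_a$ in each singular fiber of $c$, and
\begin{equation}\label{adj}
-K_S=2c+2c'-\textstyle\sum_al_a .
\end{equation}
The classes adjacent to $c$ correspond to the choices $(l_a)$ of one fixed parity. The reflection in the root $c-c'$ exchanges $c$ and $c'$ and fixes the $l_a$.
\item[\bf(c).] In degree $\ge5$ any two conic classes are adjacent. In degree $4$ each is adjacent to eight others and meets the last one twice.
\item[\bf(d).] The conic classes lie in one orbit of the Coxeter group $W(E_s)$. In a suitable system of simple reflections, all but one fix $c$ and generate a finite group $W(D_{s-1})$, and the last one sends $c$ to an adjacent class.
\end{enumerate}

\begin{lem}\label{loc}
If a generic real linear form $h$ on $\Pic(S)$ is smaller at $c$ than at all adjacent classes, then it is smaller at $c$ than at all other conic classes. The same holds with ``larger''.
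\end{lem}
\begin{proof}
Move $h$ by $W(D_{s-1})$ into a fundamental chamber of this group. The hypothesis then puts $h$ in a fundamental chamber of $W(E_s)$, and there the extremum on the orbit of $c$ is attained at $c$.
\end{proof}

\section{\bf Main section: proofs}\label{S3}

\subsection{The antisymmetric identities}

\begin{proof}[Proof of Theorem \ref{T2}.1]
Let $S\to\PP^2$ resolve the $U_i$, and let $h$ be the class of a line of $\PP^2$. Suppose that $\sum t_c=0$, where the $t_c$ are antisymmetric symbols of weight $w\ge7$, not all zero. Among the classes with $t_c\ne0$ choose $c$ with $D=h\cdot c$ maximal.

Contract $S$ over $U_c$ onto a ruled surface $F$. Let $E_j$ be the total transforms of the exceptional curves, and put $L=-K_F/2-c$, so that $L^2=0$ and $L\cdot c=1$. A nef class $Z$ with $n=Z\cdot c>0$ can be written $n(L+bc-\sum u_jE_j)$ with $0\le u_j\le1$. For two such classes,
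\begin{equation}\label{noe}
\sum_ju_j(1-u_j)=2+\frac{K_S\cdot Z}{n}+\frac{Z^2}{n^2},\qquad
\frac{2Z\cdot Z'}{nn'}=\|u-u'\|^2+\frac{Z^2}{n^2}+\frac{Z'^2}{n'^2}.
\end{equation}
From now on $u$ is the vector of $h$, and $F$ is chosen with $\sum u_j$ minimal. The largest $u_j$ is attained at a proper point of $F$, and an elementary transformation there replaces $u_j$ by $1-u_j$. Hence all $u_j\le\frac12$, and
\[
\|u\|^2\le\textstyle\sum u_j(1-u_j)=2-3/D+1/D^2<2.
\]

Let $x_a$ be the largest $u_j$ over the fiber $a$, and let $a_0$ maximize $x_a$ among the fibers occurring in $t_c$. By the zero-sum condition, $t_c$ has a non-zero coefficient at a set $\sigma$ of $w$ fibers not containing $a_0$. The strict transforms of the corresponding fibers of $F$ form a monomial of $t_c$, which must cancel. So they are all vertical for some $c'\ne c$ with $t_{c'}\neq0$. Let $v$ be the vector of $c'$ and $n=c\cdot c'$. For $a\in\sigma$, the $v_j$ attached to the points lying on the fiber $a$ or on its strict transforms add up to $1$. Since $h\cdot c'\le D$, formulas \eqref{noe} give
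\[
\|u-v\|^2<2/n,\qquad \|v\|^2=\textstyle\sum v_j-2+2/n\ge5+2/n .
\]
If $n\ge2$, the triangle inequality gives $\sqrt{5+2/n}<\sqrt2+\sqrt{2/n}$, that is $3<4/\sqrt n$, which is false. If $n=1$, all $v_j$ are $0$ or $1$. Each $a\in\sigma$ then contributes at least $(1-x_{a_0})^2$ to $\|u-v\|^2$, and $a_0$ contributes at least $x_{a_0}^2$. But $7(1-x)^2+x^2\ge2$ on $[0,\frac12]$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}.2]
By the first part we may assume $w\le6$. Measure degrees with a generic ample real class $h$, and let $c$ have the highest degree among the classes with $t_c\ne0$. Write its singular fibers as $C_a=l_a^++l_a^-$ with $h\cdot l_a^+>h\cdot l_a^-$, and let $a_0$ minimize $h\cdot(l_a^+-l_a^-)$. Expand $t_c$ in the basis
\[
\omega_\sigma=\textstyle\bigwedge_{a\in\sigma}(C_a-C_{a_0}),\qquad |\sigma|=w,\quad a_0\notin\sigma,
\]
and take $\sigma$ with non-zero coefficient. Let $c^*$ be the class adjacent to $c$ that contracts $l_a^+$ for $a\in\sigma$ and $l_a^-$ for $a\notin\sigma\cup\{a_0\}$, the choice at $a_0$ being fixed by parity.

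The monomial $\bigwedge_{a\in\sigma}l_a^+$ must cancel, so $c$ is not the lowest conic class on the surface obtained by contracting these lines. By \eqref{adj} and the choice of $a_0$, the lowest class adjacent to $c$ on that surface is $c^*$. Lemma \ref{loc} gives $h\cdot c^*<h\cdot c$.

Now contract instead the $l_a^-$ with $a\notin\sigma\cup\{a_0\}$. This gives a del Pezzo surface $X'$ of degree $7-w$, on which $c^*$ is the \emph{highest} class adjacent to $c$. By Lemma \ref{loc}, $c$ is the highest conic class of $X'$. The $c$-component of $\HLog(X')$ is $\pm\omega_\sigma$. Subtracting multiples of these identities therefore removes $t_c$ and introduces only lower classes. There are finitely many conic classes of bounded degree, so the process ends.
\end{proof}

\subsection{The hyperlogarithmic relations}
We return to $X$, and denote by $\mathcal L$ its set of lines. Let $H_c\subset\C^{\mathcal L}$ be spanned by the differences of singular fibers of $c$. By Lemma \ref{symb}, the hyperlogarithmic relations of weight $w$ form the space
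\[
\Rel_w=\ker\Big(\Phi:\bigoplus_cH_c^{\otimes w}\longrightarrow(\C^{\mathcal L})^{\otimes w}\Big).
\]

\begin{lem}\label{w1}
The $H_c$ span the kernel $H$ of $\C^{\mathcal L}\to\Pic(X)\otimes\C$.
\end{lem}
\begin{proof}
For $r=3$ the $H_c$ are three distinct lines in the plane $H$. Let $r>3$, and let $\xi$ be a function on $\mathcal L$ vanishing on all $H_c$. By induction, for each line $e$ there is a linear form $\xi_e$ on $\Pic(X)$ which agrees with $\xi$ on $e$ and on the lines disjoint from $e$. If $e$ and $e'$ are disjoint, then $e$, $e'$ and the lines disjoint from both span $\Pic(X)$, so $\xi_e=\xi_{e'}$. The disjointness graph is connected, so $\xi$ is linear.
\end{proof}

\begin{lem}\label{inj}
If $(t_c)\in\Rel_w$, each $t_c$ vanishes on the words in which a fiber is repeated.
\end{lem}
\begin{proof}
Suppose that $l+l'$ is repeated. Choose a component of each letter of the word, taking $l$ once and $l'$ once. The only class for which both $l$ and $l'$ are vertical is $c=l+l'$. So the coefficient of this word of lines in $\Phi(t)$ is the value of $t_c$ in question.
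\end{proof}

Write $[\lambda]$ for the Specht module of a partition $\lambda$, $f^\lambda$ for its dimension and $\lambda'$ for the transposed partition. Let $M_w$ be the space of functions on injective words of length $w$ in $m$ letters, with zero sum in each slot. As an $\Sy_m\times\Sy_w$-module,
\begin{equation}\label{SW}
M_w=\bigoplus_{\lambda\vdash w,\ \lambda_1\le m-w}[(m-w,\lambda)]\otimes[\lambda].
\end{equation}
This is a classical consequence of Schur--Weyl duality. Indeed, $M_w\otimes_{\Sy_w}V^{\otimes w}$ is the space of vectors of degree $w$ in $(\C\oplus V)^{\otimes m}=\bigoplus[\mu]\otimes\mathbf S_\mu(\C\oplus V)$ killed by $\mathrm{Hom}(V,\C)\subset\mathfrak{gl}(\C\oplus V)$. In $\mathbf S_\mu(\C\oplus V)$ the vectors killed in this way form a copy of $\mathbf S_{(\mu_2,\mu_3,\dots)}(V)$.

Thus $\Rel_w=\bigoplus\Rel_\lambda\otimes[\lambda]$, over the partitions in \eqref{SW}. There is none if $w>r-2$. If $w=r-2$ the only one is $(1^w)$, and Theorem \ref{T2}.2 shows that $\Rel_w$ is spanned by $\HLog(X)$.

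Put $k(\lambda)=\dim\Rel_\lambda$. Then
\begin{equation}\label{dual}
k(1)=\kappa_r(r-2)-(|\mathcal L|-r-1),\qquad k(1^w)+k(1^{r-2-w})=\kappa_r\binom{r-2}{w}\quad(0<w<r-2).
\end{equation}
The first formula is Lemma \ref{w1}. For the second, put $j=r-2-w$ and contract $\HLog(X)$ with $\bigwedge^j(\C^{\mathcal L})^*$. A set $\sigma$ of $j$ disjoint lines gives $\pm\HLog(X_\sigma)$, so by Theorem \ref{T2}.2 the image of this contraction is $\Rel_{(1^w)}$. Its kernel is the annihilator of $\sum_c\bigwedge^jH_c$, a sum of dimension $\kappa_r\binom{r-2}j-k(1^j)$.

\begin{prop}\label{mult}
For $r=6,7,8$ and $|\lambda|<r-2$, the numbers $k(\lambda)$ are the following.
\[
\begin{array}{|c||r|r|r|r|r|r|}\hline
r&(1)&(2)&(1^2)&(3)&(21)&(1^3)\\\hline
6&88&60&81&&15&20\\
7&582&742&861&84&496&399\\
8&12729&25404&27556&10612&33831&21600\\\hline
\end{array}
\]
\[
\begin{array}{|c||r|r|r|r|r|r|r|}\hline
r&(31)&(22)&(211)&(1^4)&(221)&(21^3)&(1^5)\\\hline
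7&&15&35&48&&&\\
8&972&3150&6606&4844&50&84&231\\\hline
\end{array}
\]
\end{prop}

This is proved in the Appendix. Since $\dim\Rel_w=\sum f^\lambda k(\lambda)$, and since the cases $r\le5$ are in \cite{Bol,P2}, Theorem \ref{T1}.1 follows.

\subsection{The other abelian relations}

\begin{prop}\label{unip}
The components of every solution of \eqref{AR} are $\C(z)$-combinations of hyperlogarithms.
\end{prop}
\begin{proof}
Put $\mathbb K=\C(X)$. For each $c$ we have $\mathbb K=\C(U_c,s)$ for some function $s$.

We first apply Abel's elimination. Given a $\mathbb K$-linear relation between derivatives of the components, divide by the coefficient of the highest derivative of $F_{c'}$, and differentiate along the fibers of $U_{c'}$. This lowers the order in $F_{c'}$ and raises by exactly one the order in each other component present. Repeating, we reach a non-trivial equation for $F_c$ alone. Giving $s$ a general value shows that $F_c$ generates a finite-dimensional differential module $N_c$ over $\C(z)$.

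View $\mathbb K\otimes N_c$ as a space of meromorphic germs at $o$. By \eqref{AR} it lies in the sum of the $\mathbb K\otimes N_{c'}$ with $c'\ne c$. If $T$ is a simple factor of $N_c$, then $\mathbb K\otimes T$ is simple, because a subspace stable under $\partial/\partial s$ is defined over $\C(U_c)$. By the Jordan--H\"older theorem, $\mathbb K\otimes T\simeq\mathbb K\otimes T'$ for a simple factor $T'$ of some $N_{c'}$ with $c'\neq c$.

Every fiber of $U_c$ is reduced and has a component which is not vertical for $c'$. At a general point of that component, $\mathbb K\otimes T'$ has a basis of meromorphic solutions. Restricting to a transversal, we find that $T$ has a basis of meromorphic solutions at every point of $\PP^1$. These solutions are then rational, so $T$ is trivial. Therefore $F_c$ is obtained from rational functions by taking primitives and $\C(z)$-combinations.
\end{proof}

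\begin{proof}[Proof of Theorem \ref{T1}.2]
Fix $w\ge0$ and consider a relation $\sum R_c^w=0$ as in Lemma \ref{symb}. For lines with $l\cdot l'=1$, let $f_{ll'}=-f_{l'l}$ be a function of $U_{l+l'}$ with polar divisor $l+l'$. We normalize its leading term at $p=l\cap l'$ to be $(d\ell\wedge d\ell')(p)/\ell\ell'$, where $\ell,\ell'$ are local equations and an area element is fixed at $p$. By partial fractions, $R_c^w$ is a constant plus a sum, over the singular fibers $l+l'$ of $c$, of polynomials $P_{ll'}$ in $f_{ll'}$. These have no constant term and have coefficients in $H_c^{\otimes w}$. The relation is hyperlogarithmic if and only if all $P_{ll'}$ vanish.

Let $p\in l$. The sums $\sum_{l'\ni p}P_{ll'}$ and $-\sum_{l'\not\ni p}P_{ll'}$ have the same polar part along $l$. For large $k$, the first defines a section of $\mathcal O(kl)/\mathcal O$ on $l\setminus\{p\}$, and the second defines one near $p$. This sheaf has no non-zero global section, since its graded pieces are $\mathcal O_l(-1),\dots,\mathcal O_l(-k)$. Therefore:
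\begin{equation}\label{polar}
\text{for each vertex $l$ of $\Gamma_p$, the sum $\textstyle\sum_{l'\ni p}P_{ll'}$ has no pole along $l$.}
\end{equation}
Conversely, \eqref{polar} implies that the sum of the $P_{ll'}$ over the edges of $\Gamma_p$ is constant, and subtracting from each term its value at $o$ gives a relation. So the abelian relations modulo the hyperlogarithmic ones form the direct sum, over $p$ and $w$, of the spaces of solutions of \eqref{polar}.

The edges with $P_{ll'}\neq0$ form a graph without leaves, so there are none if $\Gamma_p$ is a forest. On the other hand, for two edges $ll'$ and $ll''$ of $\Gamma_p$, the polar parts of $f_{ll'}$ and $f_{ll''}$ along $l$ are sections of the trivial bundle $\mathcal O_l(l)\otimes\mathcal O_l(p)$. By our normalization they agree at $p$, hence everywhere. Thus the sum of the $f_{ll'}$ along any oriented cycle is constant, and this is a rational abelian relation.

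Finally, the lines meeting $l$ once are the strict transforms of the conics of $X_l$ through the image of $l$. At a general point of $X_l$ these conics have distinct tangents. So for general $X$ no vertex of any $\Gamma_p$ lies on two edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}.3]
Let $d\ge2$, and let $l_1,\dots,l_n$ be the lines through $p$, with $n\ge3$. If $l_i\cdot l_j=2$, then $l_i+l_j=-K_X$ meets every other line only once, which is impossible. So $\Gamma_p$ is complete. The Hodge index theorem gives $dn(n-2)\le n^2$. Hence $n\le4$, and $n=4$ forces $d=2$ and $\sum l_i=-2K_X$. We must show that \eqref{polar} has $\binom n3$ independent solutions for $w=0$ and none for $w>0$.

Let $k$ be the highest degree of the $P_{l_il_j}$. The leading terms at $p$ give $\sum a_{ij}(\ell_i\ell_j)^{-k}=0$, where the $\ell_i$ are now pairwise independent linear forms. Fix $i$, and rescale and dehomogenize so that $\ell_i=s$ and $\ell_j=1+t_js$. The absence of a pole at $s=0$ means that
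\begin{equation}\label{vdm}
\textstyle\sum_{j\ne i}a_{ij}t_j^{\,g}=0\qquad(0\le g<k).
\end{equation}
For fixed $i$, the two or three classes $l_i+l_j$ meet each other twice. By \S\ref{facts}(c), two of them share at most two vertical lines, one of which is $l_i$. Since a non-zero element of $H_c$ involves at least four lines, the spaces $H_{l_i+l_j}$ are in direct sum. So the case $g=0$ of \eqref{vdm} excludes $w>0$.

Let $w=0$. By Vandermonde's determinant $k\le n-2$, and for $k=n-2$ the $a_{ij}$ are determined up to a common factor. The solutions with $k=1$ form the cycle space of $\Gamma_p$, of dimension $1$ or $3$. It remains to produce a solution with $k=2$ when $n=4$.

Let $u$ be the section of $-2K_X$ with divisor $\sum l_i$, and write $f_{ij}=f_{l_il_j}$. Since $-2K_X$ is very ample with $h^0=7$, its sections singular at $p$ form a space of dimension $4$, with basis $u,uf_{12},uf_{13},uf_{14}$. This space contains $x^2,xy,y^2$, where $x,y$ span the sections of $-K_X$ vanishing at $p$. The equality $x^2y^2=(xy)^2$ is thus a relation of degree two between $f_{12},f_{13},f_{14}$. Up to constants $f_{jk}=f_{1k}-f_{1j}$, so its quadratic part is a combination of the six squares $f_{ij}^2$. This is the required solution.
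\end{proof}

\section{\bf Miscellaneous}\label{S4}

\subsection{Cubic surfaces}
For $d=3$, $e(X)$ is the number of Eckardt points. If three lines are cut out by $x=0$, $y=0$ and $x+y=0$ in the plane $t=0$, their residual conics are the fibers of $x/t$, $y/t$ and $(x+y)/t$, and the additional relation is the obvious one. The Clebsch and Fermat cubics have $10$ and $18$ Eckardt points, so their webs have ranks $290$ and $298$. Bol's bound for a $27$-web is $325$.

\subsection{Indecomposable components}
For $w\ge3$ an antisymmetric hyperlogarithm of weight $w$ is a polynomial in hyperlogarithms of lower weight, because $(1^w)$ does not occur in the free Lie algebra. The partitions $(21)$, $(211)$ and $(21^3)$ do occur there \cite[Chap.~8]{Re}. By Proposition \ref{mult}, the surfaces of degrees $3$, $2$ and $1$ therefore carry relations of weights $3$, $4$ and $5$ whose components are not all such polynomials.

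\section{\bf Questions and perspectives}\label{S5}
Two cases are left open here. The first is the number of solutions of \eqref{polar} on special surfaces of degree $1$; we do not know whether some have $w>0$. The second is whether Theorem \ref{T2}.1 holds for pencils of arbitrary genus. Our proof uses rationality through the ruled model $F$.

\appendix
\section{\bf Proof of Proposition \ref{mult}}

We use the Littlewood--Richardson rule and Young's orthogonal form \cite{JK}. We write $\ct(\eta)$ for the sum of the contents of a partition $\eta$. It is the scalar by which the sum of all transpositions acts on $[\eta]$.

\subsection{The adjacency operator}
Let $W=W(E_r)$ and fix a conic class $c$. Give $K_X^\perp$ its positive definite form. Halving the differences of the components of the singular fibers gives orthonormal vectors $e_1,\dots,e_m$. Let $\varepsilon_T$ change the signs of the coordinates in $T$. The stabilizer of $c$ is $W_c=N\rtimes\Sy_m$, where $N$ consists of the $\varepsilon_T$ with $|T|$ even.

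Call a root even or odd according to its intersection number with $c$. Up to sign, the odd roots are the $n=2^{m-1}$ differences $c-c'$ with $c'$ adjacent to $c$. They can be written $\alpha_T=\varepsilon_T\alpha_\emptyset$, where $\alpha_\emptyset$ has all coordinates $\frac12$, and $\langle\alpha_T,\alpha_{T'}\rangle=2-\frac12|T\triangle T'|$. Let $s_T$ be the reflection in $\alpha_T$, and $A=\sum_Ts_T\in\C[W]$.

The even roots are the $\pm e_a\pm e_b$, together with one pair $\pm\theta$ if $r=7$. If $r=8$ there is an eighth coordinate, $c$ projects to $2e_8$, and $T$ may be seen as a subset of $\{1,\dots,8\}$ modulo complement. The even reflections generate a group $P$, equal to $W(D_5)$, $W(D_6)\times\langle s_\theta\rangle$ or $W(D_8)$. It has index $27$, $63$ or $135$, and it commutes with $A$.

For $\mu\vdash m$ put $E_\mu=\Ind_{W_c}^W[\mu]$, with $N$ acting trivially. Let $\A$ be the self-adjoint operator $g\otimes v\mapsto gA\otimes v$. By \eqref{SW}, $\Rel_\lambda$ is the kernel of $G=\Phi^*\Phi$ on $E_\mu$, where $\mu=(m-w,\lambda)$. The block of $G$ between two classes is a sum over the words of $w$ lines vertical for both. By \S\ref{facts}(b),(c),
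\begin{equation}\label{G}
G=2^w+\A\quad\text{if }w\ge r-4,\qquad G=2^w+\A+G_2\quad\text{if }w=r-5,
\end{equation}
where $G_2$ only connects classes meeting twice.

We split $E_\mu$ into modules $\Ind_P^W\rho$, with sign changes acting trivially on $\rho$.
\begin{itemize}
\item For $r=6$, $\rho=[\mu]$.
\item For $r=7$ there are two summands $\rho=\mu^\zeta$, on which $s_\theta$ acts by $\zeta=\pm1$.
\item For $r=8$, the element $-1\in W$ gives $E_\mu=E_\mu^+\oplus E_\mu^-$. The even part $E^+_\mu$ is the sum of the $\Ind_P^W[\eta]$, where $\eta\vdash8$ is obtained by adding a box to $\mu$. The odd part is treated in \S\ref{odd}.
\end{itemize}
Tensoring with the sign character transposes the partitions and changes $\zeta$ and $\A$ into their opposites.

\subsection{Its spectrum}
Let $\rho$ be as above, with partition $\eta$. Put $\gamma=\ct(\eta)$ if $r\neq7$, and $\gamma=\ct(\eta)+\zeta$ if $r=7$. Let $I$ be a set of four coordinates, taken modulo complement if $r=8$, and let $V_I$ be its Klein four-group. For $r=6,7,8$ respectively, let $\Omega_I$ be $V_I$, or $V_I\times\langle(ab)s_\theta\rangle$ with $\{a,b\}=I^{\rm c}$, or $V_I\times V_{I^{\rm c}}$.

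Decompose the $\Omega_I$-invariants of $\rho$ into irreducibles $\tau$ under the permutations preserving $I$. The irreducible $\Sy_4$-modules with $V_I$-invariants are $[4]$, $[22]$ and $[1^4]$, and in the cases we need the $\tau$ are pairwise non-isomorphic. Put
\[
a_\tau=\nu\,\frac{\dim\tau}{\dim\rho}\quad(\nu=40,\ 240,\ 1120\ \text{ for }r=6,7,8),\qquad b_\tau=2\sum_{i\in I,\,j\notin I}(ij)\Big|_\tau .
\]
Thus $b_\tau/2$ is $\ct(\eta)$ minus the content sums of the types of $\tau$ on $I$ and on $I^{\rm c}$.

\begin{prop}\label{spec}
The eigenvalues of $\A$ on $\Ind_P^W\rho$ and their multiplicities are given by
\[
z-\frac nz-\gamma=\sum_\tau\frac{a_\tau}{z-b_\tau},\qquad
\mathrm{mult}(z)=[W:P]\dim\rho\,\Big/\Big(1+\frac{z^2}n\Big(1+\sum_\tau\frac{a_\tau}{(z-b_\tau)^2}\Big)\Big).
\]
In the cases of Table \ref{tab}, the eigenspaces are irreducible and pairwise non-isomorphic.
\end{prop}

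\begin{proof}
For given $I$ put $g_T=s_Ts_{T\triangle I}$ and $B_I=\sum_Tg_T$. Separating equal, non-orthogonal and orthogonal pairs of odd roots gives, for $v\in\rho$,
\begin{equation}\label{A2}
A^2\otimes v=n\otimes v+\gamma A\otimes v+\textstyle\sum_IB_I\otimes v .
\end{equation}
Suppose that $T\triangle T'$ is a pair contained in $I$ or disjoint from $I$. The four roots involved in $g_Tg_{T'}$ then span a system $A_3$, and $g_Tg_{T'}$ is the product of its two even reflections. On $\rho$ these products act as generators of $\Omega_I$. So as $T'$ runs over the $n/2$ sets with $|(T\triangle T')\cap I|$ even, $g_Tg_{T'}$ lies in $P$ and is equidistributed in $\Omega_I$. In particular $B_I\otimes v$ depends only on the $\Omega_I$-invariant part of $v$.

Let $v$ be $\Omega_I$-invariant. If $|(T\triangle T')\cap I|$ is even, we get $s_{T'}g_T\otimes v=s_{T'\triangle I}\otimes v$. If it is odd, then $T\triangle T'$ or $T\triangle T'\triangle I$ is a pair $\{i,j\}$ with $i\in I$ and $j\notin I$, and $s_{T'}g_T\otimes v=g_T\otimes(ij)v$. Let $\delta(v)=1\otimes v$ and $\beta_\tau(v)=\sum_IB_I\otimes v_{I,\tau}$, where $v_{I,\tau}$ is the component of type $\tau$ of $v$ relative to $I$. There are $5$, $15$ or $35$ sets $I$, so Schur's lemma gives
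\begin{equation}\label{rec}
A\beta_\tau=a_\tau A\delta+b_\tau\beta_\tau .
\end{equation}
The sum of all reflections is central, so on vectors of $P$-type $\rho$ the operator $\A$ is left multiplication by $A$. Solving \eqref{A2} and \eqref{rec} gives
\[
\delta^*(z-\A)^{-1}\delta=\Big(z-\frac{n}{z-\gamma-\sum a_\tau/(z-b_\tau)}\Big)^{-1}.
\]
The trace of $(z-\A)^{-1}$ is $[W:P]\dim\rho$ times this scalar. Its poles and residues give the two formulas.

The cosets $P$, $s_TP$ and $g_TP$ (two for each $I$) are distinguished by the parity which the corresponding image of $c$ defines on the roots. By counting, they exhaust $W/P$, and they form three double cosets. In Mackey's formula for $\End_W(\Ind\rho)$, the first two contribute at most one dimension each, since $s_\emptyset$ commutes with the permutations. A map supported on the third is determined by an endomorphism of $\rho$. Conjugating $g_\emptyset$ by sign changes shows, as above, that this endomorphism factors through the $\Omega_I$-invariants, and it commutes with the permutations preserving $I$. So the map is a combination of the $\beta_\tau$. Hence $\dim\End_W\le2+\#\{\tau\}$. In Table \ref{tab} this bound is the number of eigenvalues.
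\end{proof}

\begin{table}[ht]
\[
\begin{array}{|c|l|r|l|l|}\hline
r&\rho&\gamma&(a_\tau,b_\tau)&z\ [\text{multiplicity}]\\\hline\hline
6&32&2&(16,4)&8\,[15],\ 2\,[60],\ -4\,[60]\\\hline
7&51^+&10&(48,4)^*&16\,[27],\ 2\,[120],\ -4\,[168]\\
&51^-&8&(48,8)^*&16\,[21],\ 4\,[105],\ -4\,[189]\\
&42^+&6&(80/3,-4)^*,\ (160/3,8)&16\,[35],\ 4\,[168],\ -2\,[280],\ -8\,[84]\\
&42^-&4&&8\,[189],\ -4\,[378]\\
&411^+&4&&8\,[210],\ -4\,[420]\\
&411^-&2&(24,-4)^*&8\,[189],\ -2\,[336],\ -8\,[105]\\
&33^+&4&&8\,[105],\ -4\,[210]\\
&33^-&2&(96,8)&16\,[15],\ 2\,[216],\ -8\,[84]\\
&321^+&1&(30,-2)&8\,[280],\ -1\,[512],\ -8\,[216]\\
&321^-&-1&(30,2)&8\,[216],\ 1\,[512],\ -8\,[280]\\\hline
8&62&14&(56,4)^*,\ (224,16)^*&32\,[84],\ 8\,[300],\ 2\,[1344],\ -8\,[972]\\
&611&12&&16\,[567],\ -4\,[2268]\\
&53&10&(40,-4)^*&16\,[700],\ -2\,[2240],\ -8\,[840]\\
&521&7&(70,2)^*&16\,[1344],\ 1\,[4096],\ -8\,[3200]\\
&5111&4&(64,8)^*&16\,[525],\ 4\,[2100],\ -8\,[2100]\\
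&44&8&(80,-8)^*,\ (320,16)&32\,[50],\ 4\,[972],\ -4\,[700],\ -16\,[168]\\
&431&4&(64,8)&16\,[1050],\ 4\,[4200],\ -8\,[4200]\\
&422&2&(80,-8)^*,\ (80,4)&16\,[972],\ 2\,[3200],\ -4\,[2688],\ -16\,[700]\\
&4211&0&&8\,[6075],\ -8\,[6075]\\
&332&0&&8\,[2835],\ -8\,[2835]\\\hline
\end{array}
\]
\caption{Spectra of $\A$. A star marks the $\tau$ containing a vector fixed by all the permutations of $I$.}\label{tab}
\end{table}

\subsection{The weights $w\ge r-4$}\label{high}
By \eqref{G}, $k(\lambda)$ is the multiplicity of $-2^w$ on $E_\mu$, or equivalently of $2^w$ on $E_{\mu'}$. For $r=6$, Table \ref{tab} gives $k(2)=60$ and $k(21)=15$. For $r=7$ it gives
\[
k(3)=84,\quad k(21)=216+280,\quad k(1^3)=210+189,\quad k(22)=15,\quad k(211)=35 .
\]
For $r=8$ it gives the even parts below. The odd parts are obtained in \S\ref{odd}.
\[
\begin{array}{|c||c|c|c|c|c|c|}\hline
\lambda&31&22&211&1^4&221&21^3\\
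\mu'&322&331&421&511&43&52\\\hline
\text{even}&972&1050+700&1344+1050+972&567+1344+525&50&84\\
\text{odd}&0&1400&3240&2408&0&0\\\hline
\end{array}
\]

\subsection{The weight $w=r-5$}\label{mid}
Two classes meeting twice share $w$ vertical lines. The corresponding block of $G_2$ evaluates on words in these lines, so it factors through the invariants of the $\Sy_4$ permuting the four other fibers. The compression of $G_2$ to $\Ind\rho$ therefore involves only the starred $\beta_\tau$, and there is at most one in the rows concerned. So the compression of $G$ to the $z$-eigenspace is a scalar
\[
G(z)=2^w+z+\frac{j_\rho\,z}{z-b_\tau}\ \ge0,
\]
with $j_\rho=0$ if there is no star. In the rows $42^+$, $411^-$, $44$ and $422$ we have $b_\tau=-2^w$, and both $-2^{w+1}$ and $-2^{w-1}$ are eigenvalues. The inequalities at these two points force $j_\rho=2^{w-1}$, and $G(z)$ then vanishes exactly at these two points. For $r=7$ the relations thus correspond to the eigenvalues
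\begin{equation}\label{E7}
42^+:\ -2,-8;\qquad 42^-:\ -4;\qquad 411^+:\ -4;\qquad 411^-:\ -2,-8 .
\end{equation}
This gives $k(2)=742$ and $k(1^2)=861$.

Let $r=8$. Each class meets $280$ others twice, and is joined to each of them by $8$ paths of length two. The evaluation on the words in a given triple of fibers has trace $f^\mu/35$ on $[\mu]$. Hence $\tr(G_2\A^2)=64\dim E_\mu^+$ on $E^+_\mu$. By \eqref{rec}, the summand $\eta$ contributes $64\,j_\eta\cdot135f^\eta$. So $\sum f^\eta j_\eta=8f^\mu$, which gives $j_{53}=2$ for $\mu=(43)$ and $j_{521}=\frac78$ for $\mu=(421)$. In these two rows $G(z)$ does not vanish at any eigenvalue.

The sum of all reflections acts by $z+2\ct(\eta)$. This scalar and the dimension distinguish all the constituents of $E^+_{43}$, so the even part of $\Rel_{(3)}$ has dimension $700+168+4200=5068$. They also distinguish those of $E_{421}^+$, except for the two of dimension $3200$. The operator $G$ is not zero on the sum of these two, so its kernel there has dimension $0$ or $3200$.

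To decide, pull back from a surface of degree $2$ a relation of type $(21)$ lying in the summand $321^+$, with $t_c=v\ne0$. Its even part has component $v+(78)v$ in $\Ind_{\Sy_7}^{\Sy_8}[421]$. The transposition $(78)$ fixes the vectors of $\Sy_6$-type $[321]$ in $[521]$, so the projection to $[521]$ is not zero. The kernel therefore has dimension $3200$. The even part of $\Rel_{(21)}$ has dimension $3200+4200+2688+700+6075=16863$.

\subsection{The odd part for $r=8$}\label{odd}
Let $\mu\vdash7$ and $f=f^\mu$. The module $E^-_\mu$ is induced from $W_c\times\{\pm1\}$, of index $1080$. Let $\delta:[\mu]\to E^-_\mu$ be the inclusion. The reflections in $e_a\pm e_8$ cancel in pairs on its image. So $\A+2\ct(\mu)$ is the action of a central element, and all submodules are $\A$-stable.

Let $E'\ne0$ be a submodule of the $z$-eigenspace. To $M\in\End_W(E')$, extended by zero, attach the function $\varphi(g)=\delta^*gM\delta\in\End[\mu]$. The Cauchy--Schwarz inequality $|\tr M|^2\le\dim E'\cdot\tr MM^*$, with equality for scalar $M$, gives
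\begin{equation}\label{dim}
\dim E'=\frac{1080f}{\min\{\|\varphi\|^2:\varphi(1)=1\}},\qquad\|\varphi\|^2=\frac1f\sum_g\tr\varphi(g)\varphi(g)^*,
\end{equation}
where $g$ runs over the $1080$ cosets. From now on $\varphi(1)=1$.

\subsubsection{The unknowns}
The cosets are the pairs of opposite vectors of norm $4$ in the $E_8$ lattice. They form orbits of sizes $1,64,280,448,7,280$. The last two orbits are orthogonal to $e_8$, and $\varphi$ vanishes on them. Indeed, if $gc$ projects to $2e_7$ or to $e_1+\dots+e_4$, then $\varepsilon_{67}$ or $\varepsilon_{1234}$ lies both in $N$ and in $-gNg^{-1}$. On the other orbits $\varphi$ is determined by
\[
\varphi(s_\emptyset)=x,\qquad\varphi(s_\emptyset s_{1234})=Y,\qquad\varphi(s_\emptyset s_{123456})=\varphi(s_\emptyset s_\theta)=Q,\qquad\text{where }\theta=e_7+e_8 .
\]
Here $x$ is a scalar. The operator $Q$ acts by a scalar $q_\pi$ on each $\Sy_6$-component $[\pi]$ of $[\mu]$. Conjugating by $\varepsilon_{12}$ and $\varepsilon_{56}$, as in the proof of Proposition \ref{spec}, gives $Y=Y\cdot(12)(34)$ and $\varphi(s_\emptyset s_{1234}s_\theta)=Y\cdot(56)$. So in our cases $Y$ is given by scalars $y_{\tau,\beta}$ on the $\Sy_4\times\Sy_3$-components $[\tau]\otimes[\beta]$ with $\tau=(4)$ or $(22)$. We have
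\[
\|\varphi\|^2=1+64|x|^2+(280\tr YY^*+448\tr QQ^*)/f .
\]

\subsubsection{The equations}
From $\varphi(A)=z$ and $\varphi(A^2)=z^2$ we get
\begin{equation}\label{e1}
x=z/64,\qquad zx=1+\ct(\mu)\,x+(35\tr Y+7\tr Q)/f .
\end{equation}
Let $l$ be the vertical line which projects to $e_8-e_7$. Its stabilizer is the Weyl group of $X_l$; let $A'$ be the element $A$ of this group. With $\varepsilon=\varepsilon_{67}$ we have $A=A'+\varepsilon A'\varepsilon$. Fix $\pi$, and let $\delta_\zeta$ be the restriction of $(1+\zeta s_\theta)\delta/\sqrt2$ to $[\pi]$. Its image has type $\pi^\zeta$, and $\varepsilon\delta_+=\delta_-$. Hence
\begin{equation}\label{swap}
(A'-\tfrac z2)M\delta_+=-\varepsilon\,(A'-\tfrac z2)M\delta_- .
\end{equation}
On the image of $\delta$, the element $s_\theta$ acts as minus the reflection in $e_8-e_7$. So for $g$ fixing $l$, the operator $\delta_\zeta^*gM\delta_\zeta$ is the compression of $\varphi(g)+\zeta\varphi(gs_\theta)$ to $[\pi]$. Take the scalar product of \eqref{swap} with the same identity for the projector onto $E'$. We find that $\varphi((A'^2-zA')s_\theta)$ vanishes on $[\pi]$. Expanding $A'^2$ as in \eqref{A2}, this reads
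\begin{equation}\label{e2}
(z-\ct(\pi))\,q_\pi=x+15\tr_{[\pi]}\big(Y\cdot(56)\big)/f^\pi .
\end{equation}
If $A'$ acts by a scalar on one of $M\delta_\pm$, then by \eqref{swap} it acts on both by scalars $z_\pm$, with $z_++z_-=z$. In that case $x+\zeta q_\pi=z_\zeta/32$, and \eqref{rec} gives
\begin{equation}\label{e3}
q_\pi=\frac{z_+-z_-}{64},\qquad Y\text{ compresses to }\frac{z_\zeta}{4(z_\zeta-b_\tau)}\text{ on each component $\tau$ of }\pi^\zeta .
\end{equation}
This happens in the following two situations.

\emph{The eigenvalues $16$ and $32$.} By \eqref{swap}, $z$ is the sum of the Rayleigh quotients of $A'$ on $M\delta_+$ and $M\delta_-$. So it is at most the sum of the largest eigenvalues in the rows $\pi^+$ and $\pi^-$ of Table \ref{tab}, and in case of equality \eqref{e3} applies. Taking $\pi=(42)$ excludes $z=32$ for $\mu=(52)$ and $(43)$. Taking $\pi=(222)$ excludes $z=16$ for $\mu=(322)$. For $z=16$ and $\pi=(321)$ or $(411)$ we get $z_\pm=8$.

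\emph{Relations of weight $3$.} Let $E'\subset\Rel_\lambda$ with $\mu=(43)$ or $(421)$, and let $\pi\subset\mu$ be $(42)$ or $(411)$. The $W(E_7)$-translates of $[\pi]$ span a copy in $E_\mu$ of the module $E_\pi$ of $X_l$. Up to a non-zero factor, the orthogonal projection onto this copy is given by putting $l$ in the last slot, so it sends relations to relations. Hence $M\delta_\zeta$ involves only the eigenvalues \eqref{E7}. One of $z_\pm$ is then $-4$ and the other is $-2$ or $-8$. Thus $z=-6$ or $-12$.

To apply \eqref{e2} and \eqref{e3} we need the compressions of $Y$. They are immediate unless $\mu/\tau$ is a domino plus a separate box. Then $\beta$ takes two values: $(21)$, and $\beta_1=(3)$ or $(1^3)$. In Young's orthogonal basis, $Y$ compresses to $p\,y_{\tau,\beta_1}+(1-p)y_{\tau,21}$ on the vector with $7$ in the separate box. With $7$ in the domino, it compresses to $(1-p)y_{\tau,\beta_1}+p\,y_{\tau,21}$ on the vector on which $(56)$ acts as on $[\beta_1]$, and to $y_{\tau,21}$ on the orthogonal one. Young's form gives
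\[
p=\tfrac15\ \text{ for }(421)/(22),\qquad p=\tfrac59\ \text{ for }(331)/(22),\qquad p=\tfrac29\ \text{ for }(511)/(4).
\]
The solutions of the linear system \eqref{e1}, \eqref{e2}, \eqref{e3} are listed in Table \ref{tab2}, with the dimension given by \eqref{dim}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\[
\begin{array}{|c|r|c|c|c|r|}\hline
\mu&z&Y&Q&\min\|\varphi\|^2&\dim\\\hline\hline
43&&y_{4,3},\ y_{22,21}&q_{42},\ q_{33}&&\\
&-12&\frac12,\ \frac18&-\frac1{16},\ \frac1{16}&\frac{45}4&1344\\
&-6&-\frac14,\ \frac1{20}&\frac1{32},\ \frac7{160}&\frac{18}5&4200\\\hline
421&&y_{4,21},\ y_{22,3},\ y_{22,21}&q_{42},\ q_{411},\ q_{321}&&\\
&-12&\frac12,\ \frac18,\ \frac18&-\frac1{16},\ \frac1{16},\ \frac1{64}&9&4200\\
&-6&-\frac14,\ \frac1{20}+\frac{4u}5,\ \frac1{20}-\frac u5&\frac1{32},\ -\frac1{32},\ \frac1{64}-\frac u4&\frac{225}{76}&12768\\
&16&\frac16,\ \frac16,\ \frac13&\frac5{36},\ 0,\ 0&\frac{35}3&3240\\\hline
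331&&y_{22,21},\ y_{22,111}&q_{33},\ q_{321}&&\\
&16&\frac15,\ \frac12&-\frac3{20},\ 0&\frac{81}5&1400\\\hline
511&&y_{4,21},\ y_{4,111}&q_{51},\ q_{411}&&\\
&16&\frac16-\frac{2u}9,\ \frac16+\frac{7u}9&\frac1{28}-\frac u3,\ 0&\frac{2025}{301}&2408\\\hline
\end{array}
\]
\caption{The odd parts. The parameter $u$ is free.}\label{tab2}
\end{table}

\subsubsection{All these solutions occur}
Fix an eigenspace $(\pi^\zeta,z')$ made of relations on a surface of degree $2$, or the twist of such an eigenspace by the sign character. We use:
\begin{itemize}
\item $(33^-,-8)$ for $\mu=(43)$ and $(321^\pm,-8)$ for $\mu=(421)$;
\item the twisted spaces $(42^+,16)$, $(33^-,16)$ and $(51^\pm,16)$ for $\mu=(421)$, $(331)$ and $(511)$.
\end{itemize}
Let $M$ be the sum, over all lines $l$, of the orthogonal projectors onto the pull-backs of this space from $X_l$. Its image consists of relations, twisted in the second case. Its block between two classes is a sum over their common vertical lines. There are $14$, $7$ and $1$ such lines for the orbits of sizes $1$, $64$ and $448$, and none when the scalar product of the two classes in $K_X^\perp$ is negative. So the odd part of $M$ is not zero, and after normalization it has
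\[
x=z'/64,\qquad q_\pi=\zeta z'f/(448f^\pi).
\]
For $z'=16$ this proves existence, and for $\mu=(511)$ the two signs give two values of $u$. For $z'=-8$, the value $x=-\frac18$ differs from $-\frac6{64}$ and $-\frac{12}{64}$, so both eigenvalues occur. For $\mu=(421)$ the two signs give the same component at $z=-12$, hence two values of $u$ at $z=-6$. The normalized functions $\varphi$ form an affine space, so every $u$ occurs. This justifies the last column of Table \ref{tab2}.

We obtain the odd parts stated in \S\ref{high}, and
\[
k(3)=5068+1344+4200=10612,\qquad k(21)=16863+4200+12768=33831 .
\]

\subsection{The type $(2)$ for $r=8$}
Let $\Xi(X)$ be the space of symmetric functions $\xi$ on pairs of disjoint lines such that $\xi(C_1-C_2,C_3-C_4)=0$ for any four distinct singular fibers of one fibration. It is the annihilator of the image under $\Phi$ of the part of type $(2)$. For $r=7$ there are $756$ disjoint pairs, so $\dim\Xi=756-(126\cdot9-742)=364$. For $r=8$ there are $6720$. We show that $\dim\Xi=1884$, which gives $k(2)=2160\cdot14-(6720-1884)=25404$.

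\subsubsection{Lower bound}
Choose $u_l\in l^\perp\subset\Pic(X)\otimes\C$ for each line, which is $1920$ parameters, and put $\xi(l,l')=u_l\cdot l'+u_{l'}\cdot l$. This form on $\C^{\mathcal L}$ vanishes on $H\times H$ and at the pairs $(l,l)$, and it defines an element of $\Xi$. Suppose that it vanishes on disjoint pairs. From $\xi(C_1-C_2,C_1-C_3)=0$ we see that it vanishes whenever $l\cdot l'\le1$. So for $x\in H_c$ we have $u(x)\cdot l=\xi(x,l)=0$ for all lines with $l\cdot c\le1$, and these lines span $\Pic(X)$. By Lemma \ref{w1}, $u$ is an endomorphism of $\Pic(X)\otimes\C$. It is skew, because $\Pic(X)$ has a basis of lines meeting pairwise at most once. Hence $\dim\Xi\ge1920-36=1884$.

\subsubsection{Upper bound}
Fix a line $e$, and let $L_k$ be the set of lines with $l\cdot e=k$. It has $56,126,56,1$ elements for $k=0,1,2,3$. We go through the disjoint pairs. At each step we bound the number of parameters, assuming that $\xi$ vanishes on the earlier pairs.
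\begin{enumerate}
\item Pairs in $L_0\cup\{e\}$ give at most $364+56$ parameters.
\item A line $l\in L_1$ is disjoint from $12$ lines of $L_0$, which form the other singular fibers $C_a$ of $e+l$. We get $\xi(l,C_1-C_2)=0$. This leaves at most $126\cdot7$ parameters.
\item Consider pairs in $L_1$. A class with $c\cdot e=1$ has seven vertical lines in $L_1$ and seven in $L_0$. The equations give $\xi(l,l')=\phi_c(l)+\phi_c(l')$ on the former, and $\phi_c(l)$ is determined by any triple of them containing $l$. The classes concerned, for a given $l$, are the $32$ classes $l+l_0$ with $l_0\in L_0$ and $l\cdot l_0=1$. Their adjacency graph is a half-cube, so it is connected. By \eqref{adj}, two adjacent ones share three lines of $L_1$. So $\phi_c(l)$ does not depend on $c$. The group $W(E_7)$ is transitive on the disjoint pairs of $L_1$, so all are covered. This leaves at most $126$ parameters.
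\item For $l\in L_2$, the only line of $L_0$ disjoint from $l$ is $l_0=l+e+K_X$. Those of $L_1$ are the $27$ lines of the cubic surface $X_{\{l,l_0\}}$. For a conic class $c$ of this surface we have $c-l\in L_0$, whence $\xi(l,C_1-C_2)=0$ for its five singular fibers. By Lemma \ref{w1}, $\xi(l,\cdot)$ is linear on the $27$ lines. This leaves at most $56\cdot(1+7)$ parameters.
\item With the same notation, $c-l_0\in L_2$ and the equations give $\xi(l,c-l_0)=0$. By transitivity this covers all pairs in $L_2$.
\item For the line $l\in L_3$, the argument of step (4) shows that $\xi(l,\cdot)$ is linear on the lines of $X_l$. This leaves at most $8$ parameters.
\end{enumerate}
The total is $420+882+126+448+8=1884$.

The remaining entries of Proposition \ref{mult} follow from \eqref{dual}. \qed

\end{document}
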